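\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\Z}{Z}
\newcommand{\C}{\mathrm{C}}
\newcommand{\FF}{\mathbb F}
\newcommand{\PSPACE}{\mathsf{PSPACE}}

\begin{document}
\title[The complexity of GRR/DRR detection]{Detecting Graphical and Digraphical Regular Representations is PSPACE-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Cayley graph, Cayley digraph, GRR, DRR, automorphism group, computational complexity}

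\begin{abstract}
If a Cayley digraph $\Cay(R,S)$ is a regular representation, then only the identity automorphism of $R$ preserves $S$. Much work has gone into turning this into an easily checked criterion. We prove that, for $R$ and $S$ given by permutations, recognising regular representations is $\PSPACE$-complete. It remains so for connected Cayley graphs of bounded valency on alternating groups, or on soluble groups, that satisfy the necessary condition. For the upper bound, we show that one can decide in space polylogarithmic in $|H|$ whether a vertex-transitive group $H$ is the full automorphism group of a digraph.
\end{abstract}

\maketitle

\section{Introduction and background}

We consider only finite groups and digraphs. For a subset $S$ of a group $R$, the \emph{Cayley digraph} $\Cay(R,S)$ has the elements of $R$ as its vertices and the pairs $(x,sx)$ with $s\in S$ as its arcs. It is a \emph{Cayley graph} when $S=S^{-1}$. The right translations form a regular group $\hat R$ of automorphisms.

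\begin{definition}
We call $\Cay(R,S)$ a \emph{DRR} (digraphical regular representation) if it has no automorphisms outside $\hat R$, and a \emph{GRR} (graphical regular representation) if moreover $S=S^{-1}$. We call it \emph{normal} if $\hat R$ is normal in its automorphism group.
\end{definition}

The basic problem is to tell from $R$ and $S$ whether $\Cay(R,S)$ is a DRR. The usual starting point is the following, where $\Aut(R)_S$ is the group of automorphisms of $R$ preserving $S$.

\begin{theorem}\cite[Lemma 2.1]{Godsil1}\label{normaliser}
The normaliser of $\hat R$ in $\Aut(\Cay(R,S))$ is $\hat R\rtimes\Aut(R)_S$.
\end{theorem}

So $\Aut(R)_S=1$ is necessary. Godsil~\cite{Godsil1} proved that it is sufficient for $p$-groups with no quotient $\C_p\wr\C_p$. Groups for which it is always sufficient are called \emph{DRR-detecting} by Morris, Morris and Verret~\cite{MMV}, and those of squarefree order were classified by Morris and Verret~\cite{MV}. A second line of work restricts $S$ as well, and concerns connected graphs of small valency on simple groups; see Fang, Li, Wang and Xu~\cite{FLWX} and Xia~\cite{Xia}. Where the condition is not sufficient, one may hope to repair it by excluding some further visible obstructions, such as the generalised wreath products used in~\cite{MV}.

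We determine exactly how hard the problem is for arbitrary groups. The input consists of a list of permutations generating $R$ and a list of the elements of $S$. Recall that $\PSPACE$ is the class of problems that can be decided with a polynomial amount of memory. Hardness refers to polynomial-time many-one reductions.

\begin{theorem}\label{theo:main}
Consider the three problems of deciding whether $\Cay(R,S)$ is a DRR, whether it is a GRR, and whether it is normal.
\begin{enumerate}
\item Each of these problems is $\PSPACE$-complete.
\item There is a constant $\nu$ such that each remains $\PSPACE$-complete for connected Cayley graphs of valency at most $\nu$ with $\Aut(R)_S=1$, under either of the following further restrictions:
\begin{enumerate}
\item $R$ is an alternating group in its natural action; or
\item $R$ is soluble, of derived length at most $5$.
\end{enumerate}
\end{enumerate}
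\end{theorem}

The instances in (2) are specified by a bounded number of permutations, and for such instances $\Aut(R)_S$ can be found in polynomial time. Indeed, a permutation $\pi$ of a generating set $S$ extends to an automorphism exactly when the pairs $(s,s^\pi)$ generate a group of order $|R|$, and orders of permutation groups are easy to compute~\cite{Seress}. In contrast, unless $\mathsf{NP}=\PSPACE$, neither being a GRR nor failing to be one can always be certified by evidence that is checkable in polynomial time. Under this assumption, no list of efficiently verifiable obstructions can repair the necessary condition, even for simple groups and bounded valency. Our value of $\nu$ is enormous, and we make no claim about cubic or tetravalent graphs.

The upper bound needs proof too, since $\Cay(R,S)$ can have exponentially many vertices and there is no room to store a permutation of them. Babai's algorithm~\cite{Babai} and its recent improvements (see~\cite{HJ,recentGI}) give exponential time. To obtain polynomial space in this way one would need to solve the graph automorphism problem in polylogarithmic space, which to our knowledge is open. We show that such a bound holds when a transitive group is supplied.

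\begin{theorem}\label{theo:space}
Given a digraph $\Gamma$ and a list of the elements of a vertex-transitive subgroup $H$ of $\Aut(\Gamma)$, one can decide whether $H=\Aut(\Gamma)$ deterministically, using workspace $(\log|H|)^{O(1)}$.
\end{theorem}

The proof of Theorem~\ref{theo:space} uses the classification of finite simple groups. It starts from a minimal overgroup of $H$ and its primitive action on the cosets of $H$, as do Morris and Spiga~\cite{MS} and Morris and Verret~\cite{MV}. For the lower bound, the idea of encoding linear equations in graph automorphisms comes from Cai, F\"urer and Immerman~\cite{CFI} and Tor\'an~\cite{Toran}. The nearest hardness results that we know are the $\PSPACE$-hardness of isomorphism for general succinctly encoded graphs~\cite{DST} and of computing distances in Cayley digraphs of permutation groups~\cite{Jerrum}.

Section~\ref{sec:systems} shows that a bounded number of linear equations in a group algebra can express any polynomial-space computation. Section~\ref{sec:graphs} converts such equations into a Cayley graph whose extra automorphisms correspond to their solutions. The upper bounds are proved in Section~\ref{sec:overgroups}.

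\section{Linear systems over groups}\label{sec:systems}

All modules are right modules. We write elements of $\FF_2[X]$ as sums of elements of the group $X$, called \emph{terms}, and allow repeated terms.

\begin{definition}
A \emph{system over $X$} is a list $\alpha_1,\dots,\alpha_t$ of elements of $\FF_2[X]$. It is \emph{singular} if some $\FF_2[X]$-module has a vector $v\ne0$ with $v\alpha_i=0$ for every $i$. Writing $\alpha_i=\sum_jg_{ij}$, a \emph{solution} is a function $f\colon X\to\FF_2$ such that
\[
\sum_jf(g_{ij}x)=0\qquad\text{for every $i$ and every $x\in X$.}
\]
\end{definition}

A system is singular if and only if it has a nonzero solution. In one direction, the functions on $X$ form a module under $(fg)(x)=f(gx)$. In the other, take $f(x)=\lambda(vx)$ for a linear form $\lambda$ with $\lambda(v)\ne0$. Singularity is unaffected by replacing $X$ with a larger group, since modules can be restricted and solutions can be extended by zero.

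Our first lemma is an analogue over $\FF_2$ of the $\PSPACE$-hardness of deciding whether a local Hamiltonian is frustration-free~\cite{FL}. Like that result, it rests on a clock construction in the style of Feynman and Kitaev.

\begin{lemma}\label{local}
It is $\PSPACE$-hard to decide, given $m$ in unary and a system over $\Sym(3)^m$ whose members each have at most $6^6$ terms, whether the system is singular.
\end{lemma}
\begin{proof}
Fix a deterministic polynomial-space machine that always halts, and consider an input. Encode configurations as strings of $b$ bits, where $b$ is polynomial in the length of the input. The successor of a configuration is computed by a Boolean circuit of polynomial size, and we let halting configurations be their own successors. Consider a program that stores a configuration, a counter modulo $2^b$ and a one-bit flag, and repeats the following round forever.
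\begin{itemize}
\item If the counter is $0$, replace the configuration by the initial one.
\item Replace the configuration by its successor and add $1$ to the counter.
\item If the counter is now $0$ and the configuration is not accepting, set the flag to $1$.
\end{itemize}
Using scratch bits that are written before they are read, we express a round as a sequence of $2u$ instructions, each overwriting one bit with a function of two bits. Here $u\geq3$ is polynomially bounded, and no instruction changes the flag from $1$ to $0$.

Add clock bits $z_1,\dots,z_u$ and put $z_{i+u}=1-z_i$, with indices modulo $2u$. Let $m$ be the total number of bits. A \emph{state} is an element of $\{0,1\}^m$, and it is \emph{legal} if $z_1\cdots z_u$ has neither $010$ nor $101$ as a subsequence. There are $2u$ legal clock values, and in each of them the cyclic word $z_1\cdots z_{2u}$ consists of a run of $u$ ones and a run of $u$ zeros. Exactly one has $(z_{i-1},z_i,z_{i+1})=(1,0,0)$; call it time $i$. Exactly one has $(z_{i-1},z_i,z_{i+1})=(1,1,0)$, namely time $i+1$, which is obtained from time $i$ by flipping $z_i$.

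For any state $\sigma$ with $(z_{i-1},z_i,z_{i+1})=(1,0,0)$, let $\sigma^{[i]}$ be obtained by flipping $z_i$ and executing instruction $i$. By the previous paragraph, $\sigma^{[i]}$ is legal if and only if $\sigma$ is. Impose the following conditions on a function $v\colon\{0,1\}^m\to\FF_2$:
\begin{itemize}
\item $v(\sigma)=0$ if $\sigma$ is illegal or has flag $1$;
\item $v(\sigma)=v(\sigma^{[i]})$ whenever $\sigma^{[i]}$ is defined.
\end{itemize}
If $v(\sigma)\neq0$, then $\sigma$ is legal and the run starting from $\sigma$ never has flag $1$. Conversely, since the flag is never lowered, the indicator function of the set of all such states satisfies the conditions. Every run eventually starts a round with counter $0$, and then simulates the machine until it halts. So this set is empty if the machine rejects. If the machine accepts, it contains the states with time $1$, counter $0$ and flag $0$. Thus a nonzero $v$ exists exactly when the machine accepts.

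Identify the space $W$ of all functions on $\{0,1\}^m$ with $(\FF_2^2)^{\otimes m}$. The conditions say that $v$ is killed by polynomially many operators, each acting on at most six tensor factors. Let $\Sym(3)^m=\GL_2(2)^m$ act on $W$. Since $\GL_2(2)$ spans the algebra of $2\times2$ matrices, each operator is induced by an element of the group algebra with at most $6^6$ terms. Our system consists of these elements and the elements $1+c_i+c_i^2$, where $c_i$ has order $3$ in the $i$th factor.

A vector killed by the latter elements is fixed by the central idempotent $\varepsilon=\prod_i(c_i+c_i^2)$. Now $\varepsilon\FF_2[\Sym(3)^m]$ has dimension $4^m$ and so is isomorphic to $\End(W)$. Hence a module on which $\varepsilon$ acts as the identity is a direct sum of copies of $W$. It follows that the system is singular exactly when the machine accepts.
\end{proof}

To bound the valency of our graphs, we need to bound the number of equations. A wreath product lets us impose all of them at once.

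\begin{proposition}\label{bounded}
There are an integer $d$ and a partition $\mathcal I$ of $\{1,\dots,d\}$, with a part of size $3$, for which the following problem is $\PSPACE$-hard. Given six non-identity permutations generating a soluble group $X$ of derived length at most $5$, and given $g_1,\dots,g_d\in X$, decide whether the system $\bigl(\sum_{j\in I}g_j\bigr)_{I\in\mathcal I}$ is singular.
\end{proposition}
\begin{proof}
Let $\alpha_1,\dots,\alpha_t$ be a system as in Lemma~\ref{local}, with $m\geq2$. By repeating members, we may assume that $t$ is an odd prime. Let $Y=(\Sym(3)\wr\C_m)\times\langle z\rangle$, where $z$ has order $3$, and fix its four natural generators. Let $e=z+z^2$, a central idempotent of $\FF_2[Y]$. Each $\beta_i=e\alpha_i$ has an even number of terms. After adding copies of $1+1$, we may write $\beta_i=\sum_jy_{ij}$ with exactly $2\cdot6^6$ terms.

Let $X=Y\wr\AGL_1(t)$. This group has degree $t(3m+3)$, six generators and derived length at most $5$. For $\gamma\in\FF_2[Y]$, write $\gamma^{(i)}$ for its copy in the $i$th factor of the base group. The new system consists of:
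\begin{enumerate}
\item $\pi-1$, for two generators $\pi$ of $\AGL_1(t)$;
\item $(x-1)^{(1)}(y-1)^{(2)}$, for all pairs $x,y$ of generators of $Y$;
\item $\sum_j(y_{1j},\dots,y_{tj})$;
\item $1+(z,\dots,z)+(z^2,\dots,z^2)$.
\end{enumerate}
The number of members and their numbers of terms are constants, and these determine $d$ and $\mathcal I$.

Suppose that the old system kills $v\ne0$ in a module for $\Sym(3)\wr\C_m$. Tensoring with $\FF_4$, on which $z$ acts as a scalar of order $3$, we may assume that $v$ lies in a $Y$-module $V$ on which $e$ is the identity. Let the $i$th copy of $Y$ act on the $i$th summand of $V^t$ and fix the others, and let $\AGL_1(t)$ permute the summands. Then (1)--(4) kill $(v,\dots,v)$.

Conversely, suppose that (1)--(4) kill $w\ne0$. The augmentation ideal $J$ of $\FF_2[Y]$ is generated as a right ideal by the elements $x-1$ with $x$ a generator. So (2) gives $wJ^{(1)}J^{(2)}=0$. By (1) and $2$-transitivity, $wJ^{(i)}J^{(j)}=0$ whenever $i\neq j$. Expanding a product, we obtain
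\[
w(y_1,\dots,y_t)=w+\sum_iw(y_i-1)^{(i)}\qquad\text{for all }y_1,\dots,y_t\in Y.
\]
Thus (4) says that $w=\sum_iwe^{(i)}$, and so $v=we^{(1)}$ is nonzero by (1). Similarly, (3) says that $\sum_iw\beta_i^{(i)}=0$. Since $e$ and all the $\beta_i$ lie in $J$, multiplying by $e^{(i)}$ gives $w\beta_i^{(i)}=0$ for each $i$. Using (1) again, $v\alpha_i^{(1)}=w\beta_i^{(1)}=0$. So the old system is singular.
\end{proof}

\section{Cayley graphs from linear systems}\label{sec:graphs}

We begin with some groups that depend only on the constants $d$ and $\mathcal I$ of Proposition~\ref{bounded}. Let
\[
K=\Bigl\{(\kappa_0,\dots,\kappa_d)\in\FF_2^{d+1}:\sum_{j\in I}\kappa_j=0\text{ for every }I\in\mathcal I\Bigr\},
\]
let $\lambda_0,\dots,\lambda_d\colon K\to\FF_2$ be the coordinate maps and let $k=\dim K$. Let $P=\Sym(3)^k$, with $i$th factor generated by an involution $t_i$ and an element $c_i$ of order $3$. We identify $K$ with $\langle t_1,\dots,t_k\rangle$ and write it multiplicatively. With $c=c_1\cdots c_k$, we have $K\cap K^c=1$.

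Let $n_0=3k+(12+d)|K|^2$ and $b=4n_0+1$. Fix a prime $q>2\cdot3^{bn_0}$ with $q\equiv1\pmod3$. Let $D$ be the nonabelian group $\C_q\rtimes\C_3$ and let $F=P\times D$.

\begin{theorem}\label{construction}
Let $X$ and $g_1,\dots,g_d$ be as in Proposition~\ref{bounded}. Let $R$ be a group containing $F\times X$. Suppose that $R=\langle F,U\rangle$, where $|U|\leq6$ and each $u\in U$ either lies in $X\setminus\{1\}$ or satisfies $F\cap F^u=1$. Then there is an inverse-closed generating set $S$ of $R$, consisting of boundedly many words of bounded length in $F\cup U\cup\{g_1,\dots,g_d\}$, such that
\begin{enumerate}
\item $\Aut(R)_S=1$, and
\item $\Cay(R,S)$ is a GRR if and only if the system is not singular.
\end{enumerate}
\end{theorem}

We keep these hypotheses until the theorem is proved. Let $\Phi$ be the set of maps $\varphi\colon R\to K$ that are constant on each coset $Fx$ and satisfy
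\begin{equation}\label{eq:phi}\tag{$\star$}
\lambda_j(\varphi(x))=\lambda_0(\varphi(g_jx))\qquad(1\le j\le d,\ x\in R).
\end{equation}
The formula $\varphi(x)=(f(x),f(g_1x),\dots,f(g_dx))$ is a bijection between $\Phi$ and the solutions $f\colon R\to\FF_2$ that are constant on each coset $Fx$. A solution on $X$ extends to such a solution, by putting $f(hx)=f(x)$ for $h\in F$ and $x\in X$, and $f=0$ outside $F\times X$. Therefore $\Phi$ has a nontrivial element if and only if the system is singular.

We first realise $\Phi$ in an arc-coloured digraph. The \emph{colours} are the following subsets of $R$, which may overlap:
\begin{itemize}
\item[(a)] $\{t_i\}$ and $\{c_i,c_i^{-1}\}$, for $1\le i\le k$;
\item[(b)] $KuK$ and $Ku^cK$, for $u\in U$;
\item[(c)] $\{\kappa'cg_j\kappa:\kappa,\kappa'\in K,\ \lambda_0(\kappa')=\lambda_j(\kappa)\}$, for $1\le j\le d$.
\end{itemize}
The sum of their sizes is at most $n_0$. Let $A$ be the group of permutations $a$ of $R$ that preserve $\Cay(R,T)$ for every colour $T$ and satisfy $a(\delta x)=\delta a(x)$ for all $\delta\in D$ and $x\in R$.

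\begin{lemma}\label{coloured}
The group $A$ consists of the maps $x\mapsto\varphi(x)x\rho$ with $\varphi\in\Phi$ and $\rho\in R$.
\end{lemma}
\begin{proof}
Let $a\in A$ and $x\in R$. The colours in (a) generate $P$, so there is a permutation $\theta$ of $P$, fixing $1$ and preserving these colours, with $a(hx)=\theta(h)a(x)$ for $h\in P$. The fibres of the $i$th coordinate of $P$ are the components for the colours with index other than $i$, so $\theta$ acts coordinatewise. In coordinate $i$ it fixes a vertex of the triangular prism $\Cay(\Sym(3),\{t_i,c_i,c_i^{-1}\})$, so it is either the identity or conjugation by $t_i$. Hence $\theta$ is conjugation by some $\kappa\in K$, and $a(hx)=\kappa h\kappa\,a(x)$ for every $h\in F$. We may therefore write
\[
a(x)=\varphi(x)\,x\,\rho(x),
\]
where $\varphi\colon R\to K$ and $\rho\colon R\to R$ are constant on each coset $Fx$.

Let $u\in U$ and $w=x\rho(ux)\rho(x)^{-1}x^{-1}$. Applying $a$ to the pair $(x,ux)$ gives $uw\in KuK$. Applying it to $(c^{-1}x,c^{-1}ux)$ gives $(uw)^c\in Ku^cK$. So $uw$ lies in $KuK\cap K^*uK^*$, where $K^*=cKc^{-1}$ meets $K$ trivially. This intersection is $\{u\}$: either $u$ centralises $F$, or each element of $FuF$ has a unique expression $h'uh$ with $h,h'\in F$. Thus $w=1$ and $\rho(ux)=\rho(x)$. Since $R=\langle F,U\rangle$, the map $\rho$ is constant.

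Now take any $\rho\in R$ and any $\varphi\colon R\to K$ that is constant on each coset $Fx$. The permutation $x\mapsto\varphi(x)x\rho$ commutes with left multiplication by $D$, and it changes the quotient $yx^{-1}$ of a pair $(x,y)$ to $\varphi(y)yx^{-1}\varphi(x)$. So it preserves the colours in (a) and (b). If $y=\kappa'cg_j\kappa x$, then $y\in Fg_jx$ and the new quotient is $(\varphi(g_jx)\kappa')cg_j(\kappa\varphi(x))$. As $K\cap K^c=1$, each element of $Kcg_jK$ determines its two factors from $K$. Hence the colours in (c) are preserved exactly when (\ref{eq:phi}) holds.
\end{proof}

We now use $D$ to remove the colours and the directions. Every nonabelian group of squarefree order greater than $10$ has a GRR (see~\cite{Godsil} and \cite[Section 3]{MV}). Passing to the complement if necessary, we fix a GRR $\Cay(D,S_D)$ with $1\notin S_D$ and $|S_D|\geq(|D|-1)/2$.

Let $\delta\in D$ have order $q$, and assign to the colours $T$ pairwise disjoint $b$-subsets $\Delta_T$ of $\Delta=\{\delta^{3^i}:1\leq i\leq bn_0\}$. By the choice of $q$ and uniqueness of ternary expansions,
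\begin{equation}\label{sidon}\tag{$\star\star$}
\text{a product of two elements of $\Delta$ determines its factors up to order.}
\end{equation}
Finally, let
\[
E=\bigcup_T\bigl(\Delta_TT\cup(\Delta_TT)^{-1}\bigr)\qquad\text{and}\qquad S=S_D\cup E.
\]
No colour meets $D$, so $E\cap D=\emptyset$. Moreover, $|E|\leq2bn_0\leq|D|/40$.

\begin{lemma}\label{uncoloured}
The set $S$ generates $R$, and $\Aut(\Cay(R,S))=A$.
\end{lemma}
\begin{proof}
Let $Q=\{y\in D:|S_D\cap S_Dy|>|D|/20\}$ and $s=|S_D|/|D|$. If $Q$ lies in a proper subgroup of $D$, then $|Q|\leq|D|/3$, and the identity $\sum_{y\in D}|S_D\cap S_Dy|=|S_D|^2$ gives $s^2\leq s/3+1/20$. This is false, as $s\geq0.49$. So $Q$ generates $D$. It follows that $\langle S\rangle$ contains $D$, hence every colour, and so is equal to $R$.

It is clear that $A$ preserves $\Cay(R,S)$. Conversely, let $a$ be an automorphism of this graph. If $Dx\neq Dy$, then every common neighbour of $x$ and $y$ lies in $Ex\cup Ey$, so there are at most $|D|/20$ of them. The cosets $Dx$ are thus the components of the relation of having more than $|D|/20$ common neighbours, and $a$ permutes them. Each induces a copy of the GRR $\Cay(D,S_D)$, so $a$ commutes with left multiplication by $D$. Also, $a$ preserves $\Cay(R,E)$. To prove that $a\in A$, it now suffices to show that every colour satisfies
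\[
T=\{y\in R:\Delta_Ty\subseteq E\}.
\]

Suppose that $\Delta_Ty\subseteq E$. The set $E$ is the union of at most $2n_0$ sets of the form $\Delta_{T'}\tau$ or $\tau^{-1}\Delta_{T'}^{-1}$, with $T'$ a colour and $\tau\in T'$. Since $b>4n_0$, one of these contains $\alpha_iy$ for three distinct $\alpha_1,\alpha_2,\alpha_3\in\Delta_T$.

If $\alpha_iy=\beta_i\tau$ with $\beta_i\in\Delta_{T'}$, then $\alpha_1\beta_2=\alpha_2\beta_1$. By (\ref{sidon}), $\alpha_1=\beta_1$, so $T'=T$ and $y=\tau\in T$, as required.

Suppose instead that $\alpha_iy=\tau^{-1}\beta_i^{-1}$ with $\beta_i\in\Delta_{T'}$. Either $\tau$ centralises $D$, or $\tau\in FuF$ for some $u$ with $F\cap F^u=1$. In the first case, $\alpha_i\beta_i$ is independent of $i$, contrary to (\ref{sidon}). In the second, $\alpha_1\alpha_2^{-1}=(\beta_1^{-1}\beta_2)^\tau$ lies in $F\cap F^\tau=1$, which is again a contradiction.
\end{proof}

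\begin{proof}[Proof of Theorem~\ref{construction}]
Since $K\cap K^c=1$, the subgroup $K$ is core-free in $R$. If $\varphi(x)x=x\rho$ for all $x$, then every conjugate of $\rho$ lies in $K$, so $\rho$ and $\varphi$ are trivial. By Lemmas~\ref{coloured} and~\ref{uncoloured}, $\Cay(R,S)$ is therefore a GRR exactly when $\Phi$ is trivial. This proves (2).

Let $a\in\Aut(R)_S$. By the same lemmas, $a(x)=\varphi(x)x\kappa$ for some $\varphi\in\Phi$, where $\kappa=\varphi(1)$. Put $\psi(x)=\kappa\varphi(x)$. The map $x\mapsto\kappa a(x)\kappa=\psi(x)x$ is a homomorphism, so $x\psi(y)x^{-1}=\psi(x)\psi(xy)\in K$ for all $x$ and $y$. Hence $\psi$ is trivial and $\varphi$ is constant. The corresponding solution is then constant, and it is zero because one equation has three terms. So $a=1$, proving (1).
\end{proof}

\begin{corollary}\label{cor:hard}
The three problems in Theorem~\ref{theo:main} are $\PSPACE$-hard under the restrictions in (2a), and also under those in (2b).
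\end{corollary}
\begin{proof}
Start with an instance from Proposition~\ref{bounded}. For (2b), let $R=F\times X$ and let $U$ consist of the six generators of $X$.

For (2a), let $F\times X$ act on the disjoint union of two regular orbits of $F$ and two copies of the domain of $X$, so that all its elements are even. Let $\Lambda$ be the support of $F$, and add fixed points so that the degree $n$ is at least $4|\Lambda|$. Let $a_1,a_2$ be a standard generating pair of $R=\Alt(n)$. Choose $r\in R$ with $\Lambda^r$ disjoint from $\Lambda\cup\Lambda^{a_1^{-1}}\cup\Lambda^{a_2^{-1}}$, and let $U=\{r,ra_1,ra_2\}$. Then $U$ generates $R$. Each $u\in U$ satisfies $\Lambda\cap\Lambda^u=\emptyset$, and hence $F\cap F^u=1$.

In both cases, the set $S$ of Theorem~\ref{construction} has bounded size and can be computed in polynomial time. Since $\Aut(R)_S=1$, Theorem~\ref{normaliser} shows that $\Cay(R,S)$ is normal exactly when it is a GRR. The result follows, as $\PSPACE$ is closed under complementation.
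\end{proof}

\section{Overgroups of a transitive group}\label{sec:overgroups}

In this section, $H$ is a transitive group on a set $\Omega$, given as a list, and $\ell=\lceil\log_2|H|\rceil$. Thus $|\Omega|\leq2^\ell$. We may assume that $\ell$ exceeds any given constant. An object is \emph{small} if its size is $2^{\ell^{O(1)}}$. A computation is \emph{feasible} if it uses workspace $\ell^{O(1)}$, not counting its read-only input and write-only output. All implied constants are absolute.

We use the following standard facts. A composition of boundedly many feasible computations is feasible, because intermediate output can be recomputed when it is needed. Running an $\mathsf{NC}$ algorithm on a small input is feasible, and so is testing reachability in a small digraph. Every subgroup of a small group has a generating set of size $\ell^{O(1)}$, so it is feasible to list all subgroups from the multiplication table. Viewing homomorphisms as subgroups of direct products, we can also list the automorphisms of a small group and the actions of one small group on another.

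\subsection{Searching a box}

We will look for automorphisms in sets of the following kind. They need not be small, although their descriptions are.

\begin{definition}
A \emph{box} is a coset $\bigl(\prod_{B\in\mathcal B}L_B\bigr)\sigma$, where $\mathcal B$ is a partition of $\Omega$, each $L_B$ is a small subgroup of $\Sym(B)$ given as a list, and $\sigma\in\Sym(\Omega)$.
\end{definition}

Babai, Luks and Seress~\cite{BLS} proved that the order of a permutation group given by generators, and generators for the pointwise stabiliser of any set, can be computed in $\mathsf{NC}$. The next lemma applies this in the way that Luks~\cite{Luks} treats graphs with bounded colour classes.

\begin{lemma}\label{box}
Given a box and a digraph $\Gamma$ on $\Omega$ with $H\leq\Aut(\Gamma)$, it is feasible to decide whether the box contains an element of $\Aut(\Gamma)\setminus H$.
\end{lemma}
\begin{proof}
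Let $L=\prod_B L_B$ and let $E$ be the arc-set. For $i=(B,B')\in\mathcal B^2$, put $a_i=E\cap(B\times B')$ and $b_i=E^{\sigma^{-1}}\cap(B\times B')$. For $\lambda\in L$, the permutation $\lambda\sigma$ is an automorphism exactly when $a_i^\lambda=b_i$ for all $i$. The orbit $a_i^L$ has size at most $|L_B||L_{B'}|$, and we may assume that it contains $b_i$. The disjoint union $\Lambda$ of $\Omega$ and these orbits is a small set on which $L$ acts faithfully.

Let $L\wr\C_2$ act on $\Lambda\times\Lambda$ in product action. A suitable $\lambda$ exists if and only if the pointwise stabiliser of the pairs $(a_i,b_i)$ is not contained in $L\times L$. In that case, the number of automorphisms in the box is the order of the pointwise stabiliser of the $a_i$ in $L$. By~\cite{BLS}, it is thus feasible to count the automorphisms in the box. We compare the answer with the number of elements of $H$ in the box.
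\end{proof}

Call a group \emph{basic} if it has order at most $2^{\ell^6}$ and is either abelian or a direct power of a simple group.

\begin{lemma}\label{basic}
Given a transitive action of a subgroup $K$ of $H$ on a set $B$, it is feasible to list small subgroups of $\Sym(B)$ normalised by the image of $K$, in such a way that every basic subgroup with this property appears.
\end{lemma}
\begin{proof}
By the classification, every nonabelian simple group $T$ embeds in some $\GL_r(p)$ with $r\log p\leq(\log|T|)^{O(1)}$. For alternating groups, use permutation matrices. For groups of Lie type, use the adjoint representation, written over the prime field. Only finitely many other groups remain. Taking block diagonal matrices, we see that each nonabelian basic group is a subgroup of a small general linear group. Abelian groups are products of cyclic groups. So it is feasible to list small multiplication tables that include all basic groups up to isomorphism.

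Suppose that $Y\leq\Sym(B)$ is normalised by the image of $K$. Then $Y\rtimes K$ acts on $B$. Fix $\beta\in B$ and let $J$ be its stabiliser. For $x,x'\in K$ and $y\in Y$,
\[
(\beta^x)^y=\beta^{x'}\quad\Longleftrightarrow\quad xyx'^{-1}\in J.
\]
So the permutation group $Y$ is determined by the abstract group $Y$, the action of $K$ on it, and $J$. We run through all choices of these, discarding those for which the formula does not define a permutation group normalised by the image of $K$.
\end{proof}

We also need an elementary observation.

\begin{lemma}\label{factors}
If a central product of quasisimple groups acts transitively on at most $2^j$ points, then at most $2j$ of the factors act nontrivially.
\end{lemma}
\begin{proof}
Choose factors one at a time, each enlarging the orbit of a given point, until their product is transitive. Each choice at least doubles the orbit, so at most $j$ are made. The product of the other factors centralises a transitive group, so its image is semiregular and has order at most $2^j$. A nontrivial image of one of these factors is nonabelian and commutes with the others, so it is not contained in their product. Hence at most $j$ of them have nontrivial image.
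\end{proof}

\subsection{Main results}

The following theorem does not mention a digraph. It reduces the search for an extra automorphism to a small number of boxes that depend only on $H$.

\begin{theorem}\label{cover}
It is feasible to list boxes such that, whenever $H<G\leq\Sym(\Omega)$, one of them contains an element of $G\setminus H$.
\end{theorem}
\begin{proof}
We use two kinds of boxes.

For the first kind, let $N\trianglelefteq H$, let $\alpha\in\Aut(N)$ and let $\pi$ be a permutation of the set of $N$-orbits. Consider the permutations of $\Omega$ that normalise $N$ and induce $\alpha$ and $\pi$. On an orbit $B=\beta^N$, such a permutation has the form $\beta^x\mapsto\gamma^{x^\alpha}$ for $x\in N$, where $\gamma\in B^\pi$ and $N_\gamma=(N_\beta)^\alpha$. The choices on different orbits are independent. So, if there are any such permutations, they form a box in which $L_B$ is the centraliser of $N^B$ in $\Sym(B)$, of order at most $|B|$. This box is feasible to compute. We try every $N$ and $\alpha$, together with every $\pi$ produced in Cases 1 and 4 below.

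For the second kind, let $B$ be a block for $H$. Blocks can be listed from the subgroups of $H$, and the setwise stabiliser $H_B$ is transitive on $B$. For each group $L_B$ supplied by Lemma~\ref{basic}, take the product of its $H$-conjugates, one on each translate of $B$. If $X$ is normalised by $H$ and induces a basic group on one of its orbits, then $X$ is contained in one of these boxes.

Now let $H<G\leq\Sym(\Omega)$. We may assume that $H$ is maximal in $G$. Let $N$ be the core of $H$ in $G$, and use bars for images in $G/N$. Let $Y=M/N\cong T^s$ be a minimal normal subgroup of $\overline G$, with $T$ simple. Then $M\not\leq H$ and $G=MH$. Let $\overline\Omega$ be the set of $N$-orbits. It suffices either to list the permutation of $\overline\Omega$ induced by some element of $G\setminus H$, or to find $X\trianglelefteq G$ with $X\not\leq N$ that induces a basic group on an orbit.

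\medskip
\noindent\textbf{Case 1: $|Y|\leq2^{\ell^6}$.}
The group induced by $Y$ on $\overline\Omega$ is basic and is normalised by the image of $H$. So its elements are listed by Lemma~\ref{basic}, and we are done.

\medskip
From now on, $|Y|>2^{\ell^6}$. Let $C$ be the centraliser of $N$ in $M$. Since $|M:C|\leq|\Aut(N)|\leq2^{\ell^2}$, we have $C\not\leq N$. Hence $M=CN$ and $C/\Z(N)\cong Y$, with $\Z(N)$ central in $C$. Choose at most $\ell$ points whose pointwise stabiliser in $N$ is trivial, and let $C_0$ be their pointwise stabiliser in $C$. Then
\[
C_0\cap N=1\qquad\text{and}\qquad|C:C_0|\leq2^{\ell^2}.
\]

\medskip
\noindent\textbf{Case 2: $T$ is abelian.}
The group $C_0$ embeds in $Y$, so it is abelian. Moreover, $C$ is generated by $C_0$ and at most $\ell^2$ further elements. As $C'\leq N$, the centraliser of each of these has index at most $2^\ell$ in $C$. Therefore $|C:\Z(C)|\leq2^{\ell^2+\ell^3}<|Y|$, and so $X=\Z(C)$ is a normal subgroup of $G$ not contained in $N$. On each orbit it induces an abelian regular group, which is basic.

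\medskip
In the remaining cases, $T$ is nonabelian. Then $C'$ is a central product of $s$ quasisimple groups, which are conjugate in $G$ and have their centres in $N$.

\medskip
\noindent\textbf{Case 3: $T$ is nonabelian and $|T|\leq2^{\ell^3}$.}
Here $s>\ell^3>2\ell^2$. By Lemma~\ref{factors}, applied to the action of $C'$ on the cosets of $C'\cap C_0$, one of the quasisimple factors lies in $C_0$. It meets $N$ trivially, so it is simple. Hence $X=C'$ is isomorphic to $T^s$. By Lemma~\ref{factors} again, $X$ induces on each orbit a group $T^j$ with $j\leq2\ell$, and this is basic.

\medskip
\noindent\textbf{Case 4: $T$ is nonabelian and $|T|>2^{\ell^3}$.}
A quasisimple factor of $C'$ has a proper subgroup of index at most $|\Omega|$, and hence so does $T$. By~\cite{Maroti}, a simple primitive group of degree $n$ that is neither alternating nor one of four Mathieu groups has order less than $n^{1+\log_2n}$. Since $\ell$ is large, $T\cong\Alt(m)$ with $m>\ell^2$.

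Write $Y=T_1\times\dots\times T_s$. As $\Aut(Y)=\Sym(m)\wr\Sym(s)$, the group $\overline G$ acts transitively on the disjoint union $\Delta$ of the natural domains $\Delta_i$ of the $T_i$. We claim that $H$ is transitive on $\Delta$. Otherwise, by maximality, $\overline H$ is the full stabiliser in $\overline G$ of one of its orbits on $\Delta$. It then contains $\Alt(\lceil m/2\rceil)$, whose order exceeds $2^\ell$, a contradiction.

Fix $\omega\in\overline\Omega$. Each stabiliser $(T_i)_\omega$ has index at most $2^\ell$ in $T_i$. By \cite[Theorem 5.2A]{DM}, for $m$ large and $\ell\leq m/2$, a subgroup of $\Alt(m)$ whose index is less than both $\binom m\ell$ and $\frac12\binom m{\lfloor m/2\rfloor}$ lies between the pointwise and setwise stabilisers of a set of fewer than $\ell$ points. Let $\Sigma_i\subseteq\Delta_i$ be this set for $(T_i)_\omega$. It is the complement of the unique longest orbit of $(T_i)_\omega$ on $\Delta_i$. Hence $\Sigma=\bigcup_i\Sigma_i$ is invariant under $\overline G_\omega$. By Lemma~\ref{factors}, at most $2\ell$ of the sets $\Sigma_i$ are nonempty, so $|\Sigma|\leq2\ell^2$.

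Let $H_0=H\cap M$, so that $\overline G/Y\cong H/H_0$. Consider the natural homomorphism from the setwise stabiliser $\overline G_\Sigma$ to the small group $\Sym(\Sigma)\times H/H_0$. Its kernel is $\prod_i\Alt(\Delta_i\setminus\Sigma_i)$, which fixes $\omega$. Therefore $\overline G_\omega$ is the full preimage of some $J\leq\Sym(\Sigma)\times H/H_0$.

Since $Y\not\leq\overline H$, some $3$-cycle $y\in Y$ lies outside $\overline H$. For $x,x'\in H$, we have $(\omega^x)^y=\omega^{x'}$ if and only if the permutation $xyx'^{-1}$ of $\Delta$ preserves $\Sigma$ and
\[
\bigl((xyx'^{-1})|_\Sigma,\ xx'^{-1}H_0\bigr)\in J.
\]
So the action of $y$ on $\overline\Omega$ can be computed from the transitive $H$-set $\Delta$, the subset $\Sigma$, the subgroups $H_0$ and $J$, and the ordered triple of points moved by $y$. The $H$-set is specified by a subgroup of $H$, so all these data have descriptions of length $\ell^{O(1)}$. We run through every choice, keeping those for which the rule defines a permutation of $\overline\Omega$. This lists the required permutation.
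\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:space}]
By Theorem~\ref{cover}, $H\neq\Aut(\Gamma)$ if and only if one of the listed boxes contains an element of $\Aut(\Gamma)\setminus H$. We test the boxes in turn with Lemma~\ref{box}, reusing the workspace.
\end{proof}

\begin{corollary}\label{cor:upper}
The three problems in Theorem~\ref{theo:main} are in $\PSPACE$.
\end{corollary}
\begin{proof}
Let $R\leq\Sym(n)$ and $\Gamma=\Cay(R,S)$. For the first two problems take $H=\hat R$, checking also that $S=S^{-1}$ for the second. For the third take $H=\hat R\rtimes\Aut(R)_S$. By Theorem~\ref{normaliser}, in each case we must decide whether $H=\Aut(\Gamma)$. Moreover, $\log|H|$ is polynomial in $n$.

We can list $R$ in polynomial space, by running through $\Sym(n)$ and testing membership. As noted at the start of this section, we can then list $\Aut(R)$ in space polylogarithmic in $|R|$. So each bit of the adjacency matrix of $\Gamma$ and of the list of elements of $H$ can be computed in polynomial space. We run the algorithm of Theorem~\ref{theo:space}, recomputing these bits whenever it reads them.
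\end{proof}

Theorem~\ref{theo:main} now follows from Corollaries~\ref{cor:hard} and~\ref{cor:upper}.

\end{document}
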